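\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=red,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\cd}{\mathrm{cd}}

\begin{document}

\title[The generalized Erd\H os--Kneser conjecture by rounding]{The generalized Erd\H os--Kneser conjecture:\\ a short proof by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
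\small
Color the $k$-subsets of $\{1,\dots,n\}$ so that among any $r$ sets of one color, repetitions allowed, some $s$ have a common element. The generalized Erd\H os--Kneser conjecture asserts that this takes at least $\lceil \frac{(s-1)n-r(k-1)}{r-1}\rceil$ colors. It was proved by Aslam, Chen, Coldren, Frick, and Setiabrata in a wide range of parameters, and by Azarpendar and Jafari for all $2\le s\le r$. We give a one-page proof for all $2\le s\le r$. It splits the vector of permitted multiplicities into real vectors, by applying Dold's theorem to a skeleton of a polytope, and rounds them down. The same argument gives Ziegler's colorability defect bound for arbitrary set systems, without the restriction on the multiplicities imposed by Lange and Ziegler.
\end{abstract}

\section{Introduction}

Write $\binom{[n]}{k}$ for the family of $k$-subsets of $[n]=\{1,\dots,n\}$. Kneser~\cite{kneser} asked how many colors this family needs if disjoint sets must get different colors, and Lov\'asz~\cite{lovasz} showed that the answer is $n-2k+2$ for $n\ge 2k$. Erd\H os~\cite{erdos} proposed to forbid only $r$ pairwise disjoint sets of one color. His conjectured answer $\lceil \frac{n-r(k-1)}{r-1}\rceil$, for $n\ge rk$, was confirmed by Alon, Frankl, and Lov\'asz~\cite{afl}.

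Sarkaria~\cite{sarkaria} stated a version for $s$-wise intersections, which is Theorem~\ref{thm:main} below. His argument is valid for prime~$r$, but the passage to composite $r$ has a gap; see Lange and Ziegler~\cite{lz}. Aslam, Chen, Coldren, Frick, and Setiabrata~\cite[Thm.~1.1]{accfs} proved the statement for $n\ge sk$ and
$s\le 2^{\alpha_0}(p_1-1)^{\alpha_1}\cdots(p_t-1)^{\alpha_t}$, where $2^{\alpha_0}p_1^{\alpha_1}\cdots p_t^{\alpha_t}$ is the prime factorization of~$r$. Azarpendar and Jafari~\cite{aj} then reached all $s\le r$. Our purpose is a simpler proof in this full range (Theorem~\ref{thm:general} is more general):

\begin{theorem}
\label{thm:main}
Let $r\ge s\ge 2$ and $n\ge k\ge 1$ be integers. Suppose that $\binom{[n]}{k}$ is colored with $m$ colors so that among any $r$ sets of one color, not necessarily distinct, some $s$ have a common element. Then
$$m\ge \left\lceil \frac{(s-1)n-r(k-1)}{r-1}\right\rceil .$$
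\end{theorem}

The proofs in~\cite{accfs} and~\cite{aj} have three stages. The coloring is first lifted to a Kneser hypergraph of transversals of a partition of a larger ground set. A product lemma, which colors a second hypergraph on a refined partition, then reduces to prime~$r$. Finally the prime case is settled. In~\cite{accfs} this is done by the optimal colored Tverberg theorem and Schrijver's theorem. In~\cite{aj}, the simplest proof known to us, it is done by constructing and verifying a labeling for the $\Z_p$-Tucker lemma.

We need no auxiliary hypergraphs, no labeling, and no separate prime case. Instead we allow the multiplicities to be real numbers. For $r=pq$ with $p$ prime, we cut the vector of multiplicities into $p$ real vectors that look alike to every color, round them down, and apply induction to each piece. The loss in rounding is at most the dimension of a face of a polytope. Apart from textbook facts, the only result we quote is Dold's theorem, from which the $\Z_p$-Tucker lemma is also derived in~\cite{aj}.

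Several ingredients come from earlier work. The closest argument is Haviv's proof~\cite{haviv} of K\v r\'\i\v z's bound~\cite{kriz} for pairwise disjoint sets. He attaches a continuous function to each color and equalizes these functions over $p$ shares, using the consensus division theorem of Filos-Ratsikas, Hollender, Sotiraki, and Zampetakis~\cite{fhsz}. The polytope of $p$-tuples with a given sum, and its skeleta, were used for a problem on barycenters by Dobbins~\cite{dobbins} and by Blagojevi\'c, Frick, and Ziegler~\cite{bfz}. Bounding the number of fractional entries by a dimension count is standard in rounding; see Beck and Fiala~\cite{bf}. Induction over prime factors goes back to~\cite{afl,kriz}. What we add is the observation that on this polytope the multiplicities can be shared out and rounded with exactly the loss that the induction permits.

Section~\ref{sec:transition} restates the problem in terms of vectors and recalls Dold's theorem. The proof is in Section~\ref{sec:proof}. Section~\ref{sec:final} records the consequence for arbitrary set systems and compares the induction with the earlier ones.

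\section{Transition to vector inequalities}
\label{sec:transition}

Fix $n\ge 1$. Let $\one_A\in\R^n$ be the indicator vector of $A\subseteq[n]$, and let $\one=\one_{[n]}$. For $y,z\in\R^n$ we write $y\le z$ or $y<z$ if the inequality holds in \emph{every} coordinate. The vector $\lfloor y\rfloor$ is obtained by rounding each coordinate down, and for $y\ge 0$ we let $|y|$ be the sum of the coordinates.

Let $\s=(s_1,\dots,s_n)$ be a vector of nonnegative integers. Following Ziegler~\cite{ziegler}, we call sets $A_1,\dots,A_r\subseteq[n]$, not necessarily distinct, \emph{$\s$-disjoint} if
$$\one_{A_1}+\dots+\one_{A_r}\le\s .$$
The hypothesis of Theorem~\ref{thm:main} says that, for $\s=(s-1)\one$, no $r$ sets of one color are $\s$-disjoint. Given a system $\F$ of nonempty subsets of~$[n]$, a set $R\subseteq[n]$ is \emph{$\F$-free} if it contains no member of~$\F$.

We use Dold's generalization of the Borsuk--Ulam theorem in the following form.

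\begin{theorem}[Dold~\cite{dold}; see {\cite[Thm.~6.2.6]{matousek}}]
\label{thm:dold}
Let a nontrivial finite group act orthogonally on a Euclidean space $W$ of dimension $d\ge 1$, and freely on $W\setminus\{0\}$. Let the group also act on a $(d-1)$-connected finite cell complex~$X$. Then every continuous equivariant map $X\to W$ has a zero.
\end{theorem}

The usual wording is that $X$ has no equivariant map to the unit sphere of~$W$; normalizing a map without zeros would give one. The action on $X$ need not be assumed free, since such a map would force it to be free.

\section{Proof of the main result}
\label{sec:proof}

We first split $\s$ into $p$ pieces that a given map cannot tell apart and that lose little when rounded down.

\begin{lemma}
\label{lem:split}
Let $p$ be a prime, let $q,m\ge 1$ be integers, let $\s\in\{0,\dots,pq\}^n$, and let $f\colon\R^n\to\R^m$ be continuous. Then there are $x_1,\dots,x_p\in[0,q]^n$ with
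$$x_1+\dots+x_p=\s,\qquad f(x_1)=\dots=f(x_p),\qquad \sum_{j=1}^p\bigl|\lfloor x_j\rfloor\bigr|\ge|\s|-(p-1)m .$$
\end{lemma}

\begin{proof}
Put $d=(p-1)m$. Let $Q$ be the convex polytope of all $p\times n$ matrices with entries in $[0,q]$ whose rows $x_1,\dots,x_p$ add up to~$\s$. It is nonempty, since we may take every row to be $\s/p$. Let $X$ be the union of the faces of $Q$ of dimension at most~$d$ (so $X=Q$ if $\dim Q\le d$). As the $d$-skeleton of a contractible cell complex, $X$ is $(d-1)$-connected.

The group $\Z/p$ acts by cyclic shifts on the rows of matrices in~$X$, and also on the $d$-dimensional space $W=\{(w_1,\dots,w_p)\in(\R^m)^p : \sum_j w_j=0\}$. Since $p$ is prime, the action on $W\setminus\{0\}$ is free. By Theorem~\ref{thm:dold} the equivariant map
$$X\longrightarrow W,\qquad x\longmapsto\Bigl(f(x_j)-\frac1p\sum_{l=1}^p f(x_l)\Bigr)_{j=1}^p$$
has a zero~$x$. Its rows satisfy $f(x_1)=\dots=f(x_p)$.

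Suppose that column $i$ of $x$ has $t_i$ non-integer entries, and let $d_i=\max\{t_i-1,0\}$. The fractional parts of these entries add up to an integer, because $s_i$ is an integer. Each is less than~$1$, so rounding down lowers the sum of column $i$ by at most~$d_i$. On the other hand, the matrices $v$ that have zero column sums and vanish at the integer entries of $x$ form a vector space of dimension $\sum_i d_i$. Non-integer entries lie strictly between $0$ and~$q$, so for each such $v$ and small $\varepsilon>0$ both points $x\pm\varepsilon v$ lie in~$Q$, and hence in every face containing~$x$. One of these faces has dimension at most~$d$. Thus the total loss is at most $\sum_i d_i\le d$.
\end{proof}

\begin{theorem}
\label{thm:general}
Let $\F$ be a system of nonempty subsets of $[n]$, colored with $m\ge1$ colors. Let $r\ge 1$ and $\s\in\{0,\dots,r\}^n$, and suppose that no $r$ sets of one color, not necessarily distinct, are $\s$-disjoint. Then there are $\s$-disjoint $\F$-free sets $R_1,\dots,R_r\subseteq[n]$ with
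$$|R_1|+\dots+|R_r|\ge|\s|-(r-1)m .$$
\end{theorem}

\begin{proof}
We induct on~$r$, for all $\s$ at once. If $r=1$, then $\s=\one_{R_1}$ for some set~$R_1$, and the hypothesis says that $R_1$ is $\F$-free.

Now let $r=pq$ with $p$ prime. For each color $c\in[m]$ consider the open set
$$U_c=\Bigl\{y\in\R^n \;:\; \one_{A_1}+\dots+\one_{A_q}<y+\tfrac1p\one\ \text{ for some } A_1,\dots,A_q\in\F \text{ of color } c\Bigr\}.$$
Its complement contains $-\one$, so $f_c(y)=\operatorname{dist}(y,\R^n\setminus U_c)$ is a continuous function that is positive exactly on~$U_c$. Apply Lemma~\ref{lem:split} to $f=(f_1,\dots,f_m)$ to obtain $x_1,\dots,x_p$. Then each $U_c$ contains either all of the $x_j$ or none of them.

If $U_c$ contained them all, then adding the $p$ inequalities would give $r$ sets of color $c$ whose indicator vectors have a sum $<\s+\one$. By integrality this sum would be $\le\s$, contrary to the hypothesis. So no $x_j$ lies in any~$U_c$. Since $\lfloor x_j\rfloor<x_j+\frac1p\one$, it follows that no $q$ sets of one color are $\lfloor x_j\rfloor$-disjoint.

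As $\lfloor x_j\rfloor\in\{0,\dots,q\}^n$ and $q<r$, induction gives, for each $j$, a list of $q$ sets that are $\F$-free and $\lfloor x_j\rfloor$-disjoint, of total size at least $\bigl|\lfloor x_j\rfloor\bigr|-(q-1)m$. Together these $r$ sets are $\s$-disjoint, because $\sum_j\lfloor x_j\rfloor\le\s$. Their total size is at least
\[
|\s|-(p-1)m-p(q-1)m=|\s|-(r-1)m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $\F=\binom{[n]}{k}$ and $\s=(s-1)\one$. An $\F$-free set has at most $k-1$ elements, so $r(k-1)\ge(s-1)n-(r-1)m$. Now solve for the integer~$m$.
\end{proof}

\section{Final remarks}
\label{sec:final}

Let $\KG^r_\s(\F)$ be the hypergraph on the vertex set $\F$ whose hyperedges are the $\s$-disjoint multisets of $r$ members of~$\F$. Its chromatic number $\chi$ is the least $m\ge1$ for which $\F$ has an $m$-coloring with no monochromatic hyperedge. Ziegler's \emph{colorability defect} $\cd^r_\s(\F)$ is the minimum of $|\s|-\sum_j|R_j|$ over all $\s$-disjoint $\F$-free sets $R_1,\dots,R_r$. In these terms Theorem~\ref{thm:general} gives:

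\begin{corollary}
\label{cor:cd}
Let $r\ge2$, $k\ge1$, and $\s\in\{0,\dots,r-1\}^n$, and let $\F$ be a system of nonempty subsets of~$[n]$. Then
$$\chi(\KG^r_\s(\F))\ge\left\lceil\frac{\cd^r_\s(\F)}{r-1}\right\rceil,
\qquad\text{and in particular}\qquad
\chi\bigl(\KG^r_\s\tbinom{[n]}{k}\bigr)\ge\left\lceil\frac{|\s|-r(k-1)}{r-1}\right\rceil .$$
\end{corollary}

\begin{remark}
The second inequality contains the version of the main theorem of~\cite{accfs} with varying multiplicities, \cite[Thm.~3.7]{accfs}, and was obtained in~\cite{aj}. The first was stated by Ziegler~\cite[Thm.~5.1]{ziegler}. Lange and Ziegler~\cite{lz} showed that his proof is valid when every $s_i$ is smaller than the largest prime factor of~$r$, and left the other cases open. We are not aware of an earlier proof of those cases for arbitrary~$\F$. We do not reprove the results of~\cite{accfs,aj} on transversal and wide subhypergraphs, which our argument bypasses.
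\end{remark}

\begin{remark}
The inductions of Sarkaria and Ziegler assign the whole vector $\s$ to one factor of $r$ and multiplicity one to the other. As explained in~\cite{lz}, this can fail when some $s_i$ exceeds the first factor. In Lemma~\ref{lem:split} the entries of each piece are confined to $[0,q]$, so the condition $s_i\le r$ is inherited at every step. The extreme value $s_i=r$ needs no special treatment: it merely makes column $i$ constant on~$Q$.
\end{remark}

\end{document}
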